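\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Dev}{\mathrm{Dev}}
\newcommand{\Mx}{\mathrm{Max}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Cost of Incentives in Multi-Bidder Mechanism Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Revenue-optimal multi-item auctions are intractable, and the known approximations give up a fixed fraction of the revenue. With many items, that fraction can be far larger than the whole gap between the optimal revenue and the full surplus. We approximate this gap itself. For $m$ additive bidders with arbitrary independent item values, we compute a Bayesian incentive compatible auction whose gap is within a factor $O(\log 2m)$ of optimal, up to an $\eta$ fraction of the surplus, in time polynomial in the input and $1/\eta$. The factor depends on neither the number of items nor the distributions.

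The algorithm rests on a structure theorem for any collection of independent single-parameter problems, including public projects and two-sided trade. Every mechanism can be replaced by one in which each bidder picks one of logarithmically many entry fees and the problems are then decided separately. Deadweight loss grows by a factor $1+O(\epsilon)$ and information rent by $O(\log(m/\epsilon))$. The proof is a chaining argument along a decreasing sequence of product distributions. Dominant-strategy auctions admit no comparable guarantee, even for two bidders.
\end{abstract}

\section{Introduction}

A seller who has $n$ items for $m$ bidders could collect the full expected surplus $\SW$ if he knew their values. He knows only the distributions, so his optimal revenue $\OPT$ is smaller. The difference $\Gap=\SW-\OPT$ is the cost of providing incentives. A mechanism $M$ pays this cost in two ways. It destroys some surplus, the \emph{deadweight loss} $D(M)$, and it leaves some to the bidders, the \emph{information rent} $U(M)$:
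\[
\Rev(M)=\SW-D(M)-U(M).
\]

For one item, Myerson's payment identity~\cite{Mye} expresses the rent in terms of the allocation rule, and $D+U$ is easy to minimize. For many items, Daskalakis, Deckelbaum and Tzamos~\cite{DDT} proved that implementing the optimum is $\#\mathtt{P}$-hard, already for one additive bidder with independent two-point values. They asked how accurately it can be approximated. The general answers found since then lose a fraction of the revenue: a constant fraction for many bidders~\cite{Yao,CDW16}, and an arbitrarily small fixed fraction for one~\cite{LSX}.

These guarantees say little in the markets where selling items together matters most. With many items, $\Gap$ is typically a vanishing fraction of $\SW$. A loss of $\epsilon\cdot\OPT$ then exceeds the entire cost that the designer is trying to reduce. We give a guarantee relative to that cost.

\begin{theorem}\label{thm:main}
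There are a universal constant $C$ and a randomized algorithm with the following property. Given an instance $I$ with $m$ additive bidders and independent item values, and $\eta\in(0,1)$, the algorithm runs in time $\mathrm{poly}(|I|,1/\eta)$. With probability at least $1-\eta$ it outputs an exactly Bayesian incentive compatible (BIC), individually rational (IR) auction that runs in expected time $\mathrm{poly}(|I|,1/\eta)$ and has revenue at least
\[
\SW-\frac{D(M)}{1-\epsilon}-C\ln(m/\epsilon)\,U(M)-\eta\,\SW
\]
for every BIC, IR auction $M$ and every $\epsilon\in(0,1/2]$. In particular, its revenue is at least $\SW-O(\log 2m)\cdot\Gap-\eta\,\SW$.
\end{theorem}

Thus, if some auction extracts a $1-\delta$ fraction of the surplus, we can extract a $1-O(\delta\log 2m)-\eta$ fraction in fully polynomial time. For a fixed number of bidders this is a constant-factor approximation of $\Gap$, up to the additive term. We assume no symmetry, regularity or bound on the range of the values. The theorem is not an FPTAS for revenue: it is informative when $\Gap$ is small compared with $\SW$. The constant $C$ is large and has not been optimized.

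\subsection{The Problem}

\noindent{\sc Input:} For each bidder $i$ and item $j$, a list of the possible nonnegative rational values of $v_{ij}$ and their positive rational probabilities. All $v_{ij}$ are independent. The bidders are additive and quasi-linear, and there is one copy of each item. We write $|I|$ for the bit length of the input, and $\SW=\sum_j\E\max_i v_{ij}$.

\smallskip\noindent{\sc Desired Output:} A procedure that samples the allocation and payments of a direct mechanism at any reported profile. As required in~\cite{DDT}, both finding and running the mechanism must be efficient. By the revelation principle, comparing with all BIC, IR direct mechanisms amounts to comparing with auctions of every format.

\subsection{Techniques}

Suppose that one bidder values each of $n$ items at $1$ or $2$ with equal probability. Separate sales leave $n/2$ uncollected. A single fee for the bundle leaves $O(\sqrt{n\log n})$, because the total value concentrates. Now add items worth $H$ or $H+1$ for a huge $H$. A fee covering these items must be paid with probability about $1-1/H$, so it must be set far out in the lower tail. It is wasteful to demand the same reliability for the cheap items. This suggests a \emph{ladder} of fees, whose $k$-th step is declined with probability $\exp(-\Theta(2^k))$.

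Two difficulties arise. We must show that no mechanism, however intricate, pays much less rent than a ladder. Also, competing bidders' allocations cannot be rounded up, and what one bidder declines must pass to the others without upsetting their incentives. We proceed as follows.
\begin{itemize}
\item In Section~\ref{sec:cp} we bound the rent of a ladder by an explicit convex functional, and write a convex program of polynomial size. In the program, tiers are assigned by lottery and not chosen.
\item In Section~\ref{sec:down} we turn an arbitrary mechanism into a solution of the program. We push each bidder's distribution downward in stages, doubling its allowed relative entropy each time. Her expected utility can fall by at most her rent in total, and these decrements pay for the steps of a ladder.
\item In Section~\ref{sec:up} we turn a solution back into a mechanism. Chosen tiers depend on values and lottery tiers do not. We remove the discrepancy by capping the ladder at random, with caps obtained from a minimax argument.
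\end{itemize}

\subsection{Related Work}

Armstrong~\cite{Arm} and Bakos and Brynjolfsson~\cite{BB} showed that two-part tariffs and bundling approach the full surplus as the number of goods grows. Jackson and Sonnenschein~\cite{JS} proved an analogous limit theorem for linked decisions without money. Frick, Iijima and Ishii~\cite{FII} also measure mechanisms by their distance from the first best. They show that bundling attains the optimal rate of convergence for one buyer and a fixed set of goods, as the seller's data become precise. Our bounds hold instance by instance and allow competing bidders.

For one bidder, simple mechanisms earn a constant fraction of $\OPT$~\cite{BILW}. Huang~\cite{Hua} recently obtained the ratio $2.645$ by lower bounding uncollected value through entropy. Kothari et al.~\cite{KMSSW} gave quasi-polynomial approximation schemes, and Lin, Shi and Xie~\cite{LSX} gave an efficient PTAS for an additive bidder, with a tower-type dependence on the accuracy. For many bidders, entry fees give constant fractions of $\OPT$~\cite{Yao,CDW16}. Higher accuracy is available under symmetry or hazard rate assumptions~\cite{DW,CH}, or in time polynomial in the number of types~\cite{CDW12,AFHHM}, which is exponential in $n$. We know of no earlier approximation of $\Gap$ for several bidders with arbitrary independent values.

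We borrow several tools. The doubling scales come from chaining~\cite{Tal}. Surrogate types come from~\cite{HL}, the use of multiplicative weights in auction design from~\cite{BGM}, and the use of Bernoulli factories to obtain exact incentives from~\cite{DHKN}.

\subsection{Further Results and Discussion}

The structure behind Theorem~\ref{thm:main} does not depend on the supply constraint. Each item may be an arbitrary single-parameter problem, as defined in Section~\ref{sec:prelim}. Call a mechanism \emph{tiered} if it works as follows. The seller independently draws a menu of tiers for each bidder. A tier consists of an entry fee and a nondecreasing interim allocation rule for each item, priced as in a single-item auction. Each bidder is placed in her favorite tier. The outcome of item $j$ then depends on the reports only through the tiers and the values reported for $j$.

\begin{theorem}\label{thm:structure}
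Consider $m$ bidders and any number of single-parameter problems with independent values. For every BIC, IR mechanism $M$ and every $\epsilon\in(0,1/2]$, there is a BIC, IR tiered mechanism $M'$, with $O(\log|I|)$ tiers per menu, such that
\[
D(M')\le \frac{D(M)}{1-\epsilon}\qquad\text{and}\qquad U(M')\le C\ln(m/\epsilon)\,U(M).
\]
\end{theorem}

Dominant-strategy auctions earn a constant fraction of $\OPT$~\cite{Yao}. They cannot approximate $\Gap$.

\begin{theorem}\label{thm:dsic}
There are auction instances with two bidders, $n$ items and independent two-point values in which every dominant-strategy, ex-post IR auction has $D+U=\Omega(\sqrt{n/\log n})\cdot\Gap$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Mechanisms}

A \emph{single-parameter problem}, or item, $j$ has a finite set of outcomes. An outcome gives each bidder $i$ a quantity in $[0,1]$, worth $v_{ij}$ per unit, and has some cost to the seller. Values are real, independent and finitely supported. Negative values model suppliers. The surplus of an outcome is its total value minus its cost, and $\SW$ is the expected maximum surplus, summed over items. Revenue is net of costs. In the \emph{auction setting} of Theorem~\ref{thm:main}, values are nonnegative, costs are zero, and an outcome gives the item to at most one bidder.

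Fix a bidder and drop her index. Her type $v$ has distribution $F=\prod_jF_j$, where $F_j$ has support $V_j$. A mechanism gives her interim quantities $q(v)\in[0,1]^n$ and interim utility $u(v)$. It is BIC if $u(v')\ge u(v)+(v'-v)\cdot q(v)$ for all $v,v'$, and IR if $u\ge0$. Her rent is $\E u$, and $U(M)$ is the sum of the bidders' rents. In the auction setting, IR with nonnegative payments can be made ex post~\cite{DW}: charge a fraction of the reported value of the realized bundle, chosen to preserve the interim payment.

For $x\in V_j$, let $d_j(x)$ be the distance to the next point $x^+$ of $V_j$, with $d_j(\max V_j)=0$. For values $w$ of the other items, define the slope
\[
\sigma_j(x,w)=\frac{u(x^+,w)-u(x,w)}{d_j(x)},\qquad \sigma_j(\max V_j,w)=1.
\]
BIC gives $q_j(x,w)\le\sigma_j(x,w)\le q_j(x^+,w)$. Hence $\sigma_j\in[0,1]$ is nondecreasing in $x$ and at least $q_j$, and $u$ is nondecreasing in every coordinate.

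\subsection{Lowering a Product Distribution}

For a product distribution $H$ on $\prod_jV_j$, write
\[
\bar H_j(x)=\Pr_H[v_j>x],\qquad \Phi(H)=\E_Hu,\qquad \sigma_j^H(x)=\E_{w\sim H_{-j}}\sigma_j(x,w).
\]
Let $\KL(H_j)$ be the relative entropy of $H_j$ with respect to $F_j$, in nats, and let $\KL(H)=\sum_j\KL(H_j)$. If $H$ and $H'$ differ only in coordinate $j$, then
\begin{equation}\label{eq:hybrid}
\Phi(H)-\Phi(H')=\sum_x d_j(x)\,\sigma^H_j(x)\,\bigl(\bar H_j(x)-\bar H'_j(x)\bigr).
\end{equation}

We represent $H_j$ by its \emph{hazards}: scan $V_j$ upward and stop at $x$ with probability $h_j(x)$, where $h_j(\max V_j)=1$. Write $H\preceq G$ if every hazard of $H$ is at least the corresponding hazard of $G$. Let $G\wedge H$ have the pointwise larger hazards.

\begin{lemma}\label{lem:hazard}
(a) If $H\preceq G$, then $\bar G_j-\bar H_j=\bar G_j\,\Xi_j$ for a nondecreasing $\Xi_j:V_j\to[0,1]$. In particular $\bar H_j\le\bar G_j$.

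(b) For all $G,H$ and $j$, $\KL((G\wedge H)_j)\le\KL(G_j)+\KL(H_j)$.
\end{lemma}
\begin{proof}
For (a), $\bar H_j(x)=\prod_{y\le x}(1-h_j(y))$, so $\bar H_j/\bar G_j$ is at most $1$ and nonincreasing where it is defined. For (b), the chain rule writes $\KL(H_j)$ as a sum over $x$. Each term is the probability of reaching $x$ times the binary relative entropy of the hazard at $x$. Under $G\wedge H$ the hazard at $x$ is that of $G$ or of $H$, and $x$ is reached no more often than under either.
\end{proof}

Throughout, $K\ge1$ is the least integer with $2^K\ge\ln(1/\Pr[v=(\min V_j)_j])$ for every bidder. Thus $2^K=O(|I|)$.

\section{A Convex Programming Approach}\label{sec:cp}

\subsection{Deviations}

A \emph{rule} is a tuple $b$ of functions $b_j:V_j\to[0,\infty)$. Put
\[
T_{b,j}(y)=\sum_{x<y}d_j(x)b_j(x),\qquad T_b(v)=\sum_jT_{b,j}(v_j),\qquad \ip bH=\E_HT_b=\sum_{j,x}d_j(x)b_j(x)\bar H_j(x).
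\]
Suppose that each $b_j$ is nondecreasing and at most $1$. Allocating $b_j(v_j)$ at price $v_jb_j(v_j)-T_{b,j}(v_j)$, separately for each $j$, is truthful and gives utility $T_b(v)\ge0$. For any rule, define
\[
\Dev_p(b)=\max\{\ip bF-\ip bG:\ G\text{ a product},\ \KL(G)\le p\},\qquad \Mx(b)=\max_j\E\,T_{b,j}(v_j).
\]

\begin{lemma}\label{lem:dev}
(a) The maximum in $\Dev_p(b)$ is attained at some $G\preceq F$. Both $\Dev_p$ and $\Mx$ are convex, positively homogeneous and monotone in $b$.

(b) $\Dev_{tp}(b)\le t\,\Dev_p(b)$ for $t\ge1$, and $\Dev_{2^K}(b)=\ip bF$.

(c) For every event $E$ of positive probability, $\E T_b-\E[T_b\mid E]\le\Dev_{\ln(1/\Pr[E])}(b)$.
\end{lemma}
\begin{proof}
(a) Replace $G$ by $G\wedge F$ and apply Lemma~\ref{lem:hazard}. Both quantities are then maxima of linear functions with nonnegative coefficients.

(b) Replace $G_j$ by $F_j+(G_j-F_j)/t$ and use convexity of relative entropy. For the second claim, take $G$ to be the point mass at the lowest type.

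(c) The conditional law has relative entropy $\ln(1/\Pr[E])$. Since $F$ is a product, the product of the conditional marginals has no larger relative entropy. It gives $T_b$ the same mean as the conditional law.
\end{proof}

\subsection{Ladders and Their Fees}

\begin{definition}
A \emph{ladder} is a sequence of rules $1\ge a_0\ge a_1\ge\dots\ge a_K\ge a_{K+1}=0$ in which every $a_{k,j}$ is nondecreasing. Its \emph{steps} are $b_k=a_k-a_{k+1}$, and its \emph{cost} is
\[
\Gamma(a)=\sum_{k=0}^K\bigl(\Mx(b_k)+\Dev_{2^k}(b_k)\bigr).
\]
\end{definition}

Given numbers $\Delta_k\ge\Mx(b_k)+12\,\Dev_{2^k}(b_k)$, set $\phi_k=(\ip{b_k}F-\Delta_k)^+$. Tier $k\in\{0,\dots,K\}$ charges the fee $\sum_{l\ge k}\phi_l$ and then sells separately according to $a_k$. It gives utility $\sum_{l\ge k}(T_{b_l}(v)-\phi_l)$. Let $\kappa(v)$ be the smallest tier that maximizes this utility. Placing the bidder in tier $\kappa(v)$ is truthful. It is IR because $\phi_K=0$ by Lemma~\ref{lem:dev}(b).

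Put $\pi_0=1$, $\pi_k=2^{-8\cdot2^k}$ for $1\le k\le K$, and $\pi_{K+1}=0$.

\begin{lemma}\label{lem:fees}
The rent is at most $\sum_k(\Delta_k+\Dev_1(b_k))$. Moreover, $\Pr[\kappa\ge k\mid v_j=x]\le\pi_k$ for all $k$, $j$ and $x$.
\end{lemma}
\begin{proof}
The utility is at most $\sum_k(T_{b_k}-\phi_k)^+\le\sum_k\bigl(\Delta_k+(T_{b_k}-\E T_{b_k})^+\bigr)$. Let $E$ be the event $T_{b_k}<\E T_{b_k}$ and let $p=\Pr[E]$. If $p=0$, the last term vanishes. Otherwise Lemma~\ref{lem:dev} gives
\[
\E(T_{b_k}-\E T_{b_k})^+=p\bigl(\E T_{b_k}-\E[T_{b_k}\mid E]\bigr)\le p\max\{1,\ln(1/p)\}\Dev_1(b_k)\le\Dev_1(b_k).
\]

If $\kappa=k+1$, then $T_{b_k}(v)<\phi_k$, and in particular $\phi_k>0$. Item $j$ contributes a nonnegative term to $T_{b_k}$, with mean at most $\Mx(b_k)$. So the sum of the other terms is more than $12\,\Dev_{2^k}(b_k)$ below its mean. This event does not depend on $v_j$, and by Lemma~\ref{lem:dev}(b,c) it has probability at most $e^{-12\cdot2^k}$. Finally, $\sum_{l\ge k-1}e^{-12\cdot2^l}\le2e^{-6\cdot2^k}\le\pi_k$ for $1\le k\le K$.
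\end{proof}

With the smallest permitted $\Delta_k$, the rent is at most $13\,\Gamma(a)$.

\subsection{The Program}

Give each bidder $i$ a \emph{lottery tier} $\kappa_i^\circ$, independent of everything else, with $\Pr[\kappa^\circ_i\ge k]=\pi_k$. Her \emph{slot} for item $j$ is the pair $(v_{ij},\kappa_i^\circ)$. A \emph{slot rule} for item $j$ maps the bidders' slots to a random outcome. Let $y_{ij}(x,k)$ be the expected quantity of bidder $i$ in slot $(x,k)$. Let $D^\circ$ be $\SW$ minus the total expected surplus of the slot rules. Slot rules need not be incentive compatible. Our program chooses a slot rule for each item and a ladder $a^i$ for each bidder:
\begin{center}
\fbox{\begin{minipage}{0.8\textwidth}
\[
\text{(CP)}\qquad \min\ D^\circ+13\sum_i\Gamma(a^i)\quad\text{subject to}\quad y_{ij}(x,k)\le a^i_{k,j}(x)\ \ \forall i,j,x,k.
\]
\end{minipage}}
\end{center}

\subsection{Our Proof Plan}

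We prove two propositions, in Sections~\ref{sec:down} and~\ref{sec:up} respectively.

\begin{proposition}\label{prop:down}
For every BIC, IR mechanism $M$ and $\epsilon\in(0,1/2]$, (CP) has a feasible solution with $D^\circ\le D(M)/(1-\epsilon)$ and $\sum_i\Gamma(a^i)\le O(\ln(m/\epsilon))\,U(M)$.
\end{proposition}

\begin{proposition}\label{prop:up}
For every feasible solution of (CP), there is a BIC, IR tiered mechanism $M'$ with $K+1$ tiers per menu, $D(M')\le D^\circ$ and $U(M')\le13\sum_i\Gamma(a^i)$.
\end{proposition}

Together they prove Theorem~\ref{thm:structure}. They also show that the value of (CP) lies between $\Gap$ and $O(\log2m)\cdot\Gap$. In this sense $\Gamma$ serves as an approximate payment identity for many items. Theorem~\ref{thm:main} follows once Proposition~\ref{prop:up} is made algorithmic.

\section{From Mechanisms to Ladders}\label{sec:down}

In the first two subsections we fix one bidder of $M$, with rent $U=\Phi(F)$.

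\subsection{The Chain}

\begin{lemma}\label{lem:chain}
There are rules $1\ge c_1\ge\dots\ge c_K\ge c_{K+1}=0$, with every $c_{k,j}$ nondecreasing, such that:

(a) with $b_k=c_k-c_{k+1}$, we have $\sum_{k=1}^K(\Mx(b_k)+\Dev_{2^k}(b_k))\le5U$;

(b) for all $k\le K$, $j$ and $x$, we have $\Pr_{w\sim F_{-j}}[q_j(x,w)\le2c_{k,j}(x)]\ge\pi_k$.
\end{lemma}

\begin{proof}
\emph{The distributions.} Let $G^1=F$. For $k=1,\dots,K$, given $G^k$ with $\KL(G^k)\le2^k$, let
\[
\N_k=\Bigl\{H\preceq G^k:\ \sum_j\max\{\KL(H_j),\KL(G^k_j)\}\le2^{k+1}\Bigr\}.
\]
This is a compact set of hazard vectors containing $G^k$. Let $G^{k+1}$ minimize $\Phi$ on it, and put $s_k=\Phi(G^k)-\Phi(G^{k+1})\ge0$. Then $\KL(G^{k+1})\le2^{k+1}$. Since $u\ge0$, we have $\sum_ks_k\le U$.

The set $\N_k$ is closed under resetting any coordinates to those of $G^k$. By Lemma~\ref{lem:hazard}(b), it contains $G\wedge G^k$ whenever $\KL(G)\le2^k$. Define
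\[
\N_{k,j}=\{H\in\N_k:H_j=G^k_j\},\qquad \rho_{k,j}(x)=\min_{H\in\N_{k,j}}\sigma_j^H(x).
\]
Each $\rho_{k,j}$ is nondecreasing.

We need one stability property. Let
\[
B_j^H(y)=\sum_{x\ge y}d_j(x)\bar H_j(x)\sigma_j^H(x)=\Phi(H)-\E_H\,u(\min\{v_j,y\},v_{-j}).
\]
The function inside the last expectation is nondecreasing. Therefore
\begin{equation}\label{eq:stable}
H\preceq G\quad\Longrightarrow\quad B_j^G(y)\le B_j^H(y)+\Phi(G)-\Phi(H).
\end{equation}

\emph{The rules.} We construct $c_k\ge\min_{l\le k}\rho_l$ so that
\begin{equation}\label{eq:inv}
\sum_{x\ge y}d_j(x)\bar G^k_j(x)\,c_{k,j}(x)\le B_j^H(y)\qquad\text{for all }j,\ y\in V_j,\ H\in\N_{k,j}.
\end{equation}
The choice $c_1=\rho_1$ works for $k=1$. Suppose that $k<K$ and $c_k$ is given. Fix $j$ and suppress it. Put $\omega=d\cdot\bar G^{k+1}$ and $g=s_k+s_{k+1}$. Set
\[
c_{k+1}=\min\{c_k,\max\{\rho_{k+1},z\}\},
\]
where $z\in[0,1]$ is the least number for which
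\begin{equation}\label{eq:removed}
\sum_x\omega(x)\bigl(c_k(x)-c_{k+1}(x)\bigr)\le g.
\end{equation}
The left side is continuous in $z$ and vanishes at $z=1$. So $z$ exists, and \eqref{eq:removed} is an equality if $z>0$. The new rule is nondecreasing and lies between $\min\{c_k,\rho_{k+1}\}$ and $c_k$.

To verify \eqref{eq:inv} for $k+1$, fix $H\in\N_{k+1,j}$. Write $\sigma=\sigma^H\ge\rho_{k+1}$ and $R(y)=\sum_{x\ge y}\omega(x)(\sigma(x)-c_{k+1}(x))$. We must show that $R(y)\ge0$. If $\sigma(y)\ge z$, then $c_{k+1}\le\sigma$ from $y$ upward, and we are done. So we may assume that $\sigma(y)<z$, and hence $z>0$.

We have $\bar G^{k+1}\le\bar G^k$ and $\Phi(G^k)-\Phi(H)\le g$. Applying \eqref{eq:inv} at $G^k$ and then \eqref{eq:stable} gives, for every $y'$,
\[
\sum_{x\ge y'}\omega(x)c_k(x)\le B^{G^k}(y')\le\sum_{x\ge y'}\omega(x)\sigma(x)+g.
\]
If $c_k\le z$ at all points below $y'$, then all the mass $g$ in \eqref{eq:removed} is removed at points $x\ge y'$, and so $R(y')\ge0$. This settles $y$ unless the first point $y_1$ with $c_k(y_1)>z$ lies below $y$. In that case $\sigma<z\le c_{k+1}$ on $[y_1,y)$, so $R(y)\ge R(y_1)\ge0$.

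\emph{Proof of (a).} We claim that
\begin{equation}\label{eq:gain}
\ip{c_k}{G^k}-\ip{c_k}H\le s_k\qquad\text{for every }H\in\N_k.
\end{equation}
Let $H^j=(H_1,\dots,H_{j-1},G^k_j,\dots,G^k_n)$, which belongs to $\N_{k,j}$ for $j\le n$, and let $H^{n+1}=H$. By Lemma~\ref{lem:hazard}(a), $\bar G^k_j-\bar H_j$ equals $\bar G^k_j$ times a nonnegative combination of indicators $\mathbf 1\{x\ge y\}$. So \eqref{eq:inv} and \eqref{eq:hybrid} give
\[
\sum_xd_jc_{k,j}(\bar G^k_j-\bar H_j)\le\sum_xd_j\sigma_j^{H^j}(\bar G^k_j-\bar H_j)=\Phi(H^j)-\Phi(H^{j+1}).
\]
The sum over $j$ is at most $\Phi(G^k)-\Phi(H)\le s_k$, which proves \eqref{eq:gain}.

Let $J_k=\ip{b_k}F-\ip{b_k}{G^{k+1}}$. Exchanging the order of summation and using \eqref{eq:gain},
\[
\sum_{k=1}^KJ_k=\sum_{l=1}^K\bigl(\ip{c_l}{G^l}-\ip{c_l}{G^{l+1}}\bigr)\le U.
\]
If $\KL(G)\le2^k$, then $H=G\wedge G^k\in\N_k$. Since $b_k\le c_k$,
\[
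\ip{b_k}F-\ip{b_k}G\le\bigl(\ip{b_k}F-\ip{b_k}{G^k}\bigr)+\bigl(\ip{b_k}{G^k}-\ip{b_k}H\bigr)\le J_k+s_k.
\]
Thus $\Dev_{2^k}(b_k)\le J_k+s_k$. For $k<K$, writing $\bar F_j=(\bar F_j-\bar G_j^{k+1})+\bar G_j^{k+1}$ and using \eqref{eq:removed} gives $\Mx(b_k)\le J_k+s_k+s_{k+1}$. Also $\Mx(b_K)\le\Dev_{2^K}(b_K)$ by Lemma~\ref{lem:dev}(b). The total is at most $2\sum_kJ_k+3\sum_ks_k\le5U$.

\emph{Proof of (b).} Since $c_k\ge\min_{l\le k}\rho_l$, there is an $H$ with $\KL(H)\le2^{k+1}$ and $\E_{w\sim H_{-j}}q_j(x,w)\le c_{k,j}(x)$. By Markov's inequality, the event $E$ in (b) has $\Pr_H[E]\ge1/2$. The data processing inequality gives $\Pr_H[E]\ln(1/\Pr_F[E])\le\KL(H)+\ln2$. Hence $\Pr_F[E]\ge\frac14e^{-4\cdot2^k}\ge\pi_k$.
\end{proof}

\subsection{The First Tier}

Lemma~\ref{lem:chain} covers the lower quantiles of the allocation. The first tier must cover its mean. For $\alpha\in(0,1/2]$, we discard the top $\alpha$ quantile and define
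\[
\beta_j(x)=\min\bigl\{\E_{w\sim F_{-j}}[\sigma_j(x,w)\varphi(w)]:\ 0\le\varphi\le1,\ \E\varphi\ge1-\alpha\bigr\}.
\]
Each $\beta_j$ is nondecreasing.

\begin{lemma}\label{lem:base}
$\Mx(\beta)\le U$ and $\Dev_1(\beta)\le e\,(5+\ln(1/\alpha))\,U$.
\end{lemma}
\begin{proof}
Since $\beta_j\le\sigma_j^F$, we have $\E\,T_{\beta,j}(v_j)\le B_j^F(\min V_j)\le U$.

Let $G\preceq F$ attain $\Dev_1(\beta)$. Put $\lambda=5+\ln(1/\alpha)$ and $\delta=1/\lambda$. Let $G'_j=(1-\delta)F_j+\delta G_j$, and let $H^j=(G'_1,\dots,G'_{j-1},F_j,\dots,F_n)$. By \eqref{eq:hybrid},
\[
U\ge\Phi(F)-\Phi(G')=\delta\sum_{j,x}d_j\,\sigma_j^{H^j}(\bar F_j-\bar G_j).
\]
It suffices to prove that $\sigma_j^{H^j}\ge\beta_j/e$.

The density of $H^j$ with respect to $F$ is $Z=\prod_{l<j}(1+\delta\xi_l)$, where $\xi_l=dG_l/dF_l-1$. For $\xi\ge-1$,
\[
(1+\delta\xi)^{-\lambda}\le1-\xi+2\bigl((1+\xi)\ln(1+\xi)-\xi\bigr).
\]
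Indeed, the two sides agree to first order at $0$. By Bernoulli's inequality and $\delta\le1/5$, the second derivative of the left side is at most $(1+\delta)(1-\delta)^{-2}/(1+\xi)\le2/(1+\xi)$. The latter is the second derivative of the right side.

Taking expectations gives $\E_FZ^{-\lambda}\le\prod_l(1+2\KL(G_l))\le e^2$. Hence $\Pr_F[Z<1/e]\le e^{2-\lambda}\le\alpha$. So $\varphi=\mathbf 1\{Z\ge1/e\}$ is admissible in the definition of $\beta_j$, and $\sigma_j^{H^j}(x)=\E_F[Z\sigma_j(x,w)]\ge\beta_j(x)/e$.
\end{proof}

\subsection{Putting It All Together}

\begin{proof}[Proof of Proposition~\ref{prop:down}]
Take $\alpha=\epsilon/m$, so that $(1-\alpha)^{-m}\le1/(1-\epsilon)\le2$. For each bidder, let $c_0=\max\{\beta,c_1\}$ and $a_k=\min\{1,4c_k\}$. This is a ladder. Its steps are at most $4\beta,4b_1,\dots,4b_K$. By Lemmas~\ref{lem:chain} and~\ref{lem:base}, its cost is $O(\ln(m/\epsilon))$ times the bidder's rent.

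To define the slot rule for item $j$, fix a bidder $i$ and a value $x\in V_{ij}$. Sort her values $w$ for the other items by $q_{ij}(x,w)$. This gives a map $t\mapsto w(t)$ on $[0,1]$ such that $q_{ij}(x,w(t))$ is nondecreasing, and $w(t)$ has law $F_{i,-j}$ when $t$ is uniform. In slot $(x,k)$, draw $t$ uniformly from
\[
\bigl((1-\alpha)\pi_{k+1},\ (1-\alpha)\pi_k\bigr],
\]
and give the bidder the surrogate type $(x,w(t))$. Run $M$ on the surrogates and use its outcome for item $j$.

Averaged over the lottery tier, $t$ is uniform on $(0,1-\alpha]$. So the surrogates are independent, and each has density at most $1/(1-\alpha)$ with respect to the true type distribution. They carry the true values for item $j$, and the surplus lost on that item is always nonnegative. Therefore $D^\circ\le(1-\alpha)^{-m}D(M)\le D(M)/(1-\epsilon)$.

The same density bound, applied to the other bidders, gives
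\[
y_{ij}(x,k)\le(1-\alpha)^{-(m-1)}\,\E[q_{ij}(x,w(t))\mid k].
\]
For $k\ge1$ we have $t<\pi_k$, so Lemma~\ref{lem:chain}(b) bounds the right side by $4c_{k,j}(x)$. For $k=0$ it is at most
\[
\frac{(1-\alpha)^{-m}}{1-\pi_1}\int_0^{1-\alpha}q_{ij}(x,w(t))\,dt\le4\beta_j(x),
\]
because $q_{ij}\le\sigma_{ij}$. As $y_{ij}\le1$, the solution is feasible.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: From Ladders to Auctions}\label{sec:up}

\subsection{Capping a Ladder}

Fix a feasible solution of (CP) and a bidder, with ladder $a$ and numbers $\Delta_k$. Let $Y_j=y_j(v_j,\kappa^\circ)$, and let $Z_j$ be its support.

A \emph{cap} $\theta$ is a tuple of nondecreasing functions $\theta_j:V_j\to Z_j\cup\{0,1\}$. The rules $\min\{a_k,\theta\}$ form a ladder whose steps are at most those of $a$. We may therefore price it with the same $\Delta_k$, and both bounds of Lemma~\ref{lem:fees} continue to hold. Let $\kappa$ be the tier chosen on the capped ladder, and let
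\[
A_j=\min\{a_{\kappa,j}(v_j),\theta_j(v_j)\}
\]
be the resulting allocation. The \emph{slacks} of $\theta$ are the numbers
\begin{equation}\label{eq:slacks}
\sum_j\E[v_j(A_j-Y_j)],\qquad \E[A_j-Y_j]\ \ (j\le n),\qquad \E(Y_j-z)^+-\E(A_j-z)^+\ \ (j\le n,\ z\in Z_j).
\end{equation}

\begin{lemma}\label{lem:cap}
Given nonnegative weights $w_0,w_j,w_{jz}$ on the slacks, we can find in polynomial time a cap whose weighted slack is nonnegative.
\end{lemma}
\begin{proof}
Let $g_j(x,r)=(w_0x+w_j)r-\sum_zw_{jz}(r-z)^+$. The weighted slack equals $\sum_j\E[g_j(v_j,A_j)-g_j(v_j,Y_j)]$.

Let $\theta_j(x)$ be the largest maximizer of the concave function $g_j(x,\cdot)$ on $[0,1]$. It lies in $Z_j\cup\{0,1\}$ and is nondecreasing in $x$. The function $\hat g(r)=g_j(x,\min\{r,\theta_j(x)\})$ is nondecreasing and at least $g_j(x,r)$. Conditional on $v_j=x$, Lemma~\ref{lem:fees} says that $\kappa$ is stochastically at most $\kappa^\circ$. Under this conditioning,
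\[
\E\,g_j(x,A_j)=\E\,\hat g(a_{\kappa,j}(x))\ge\E\,\hat g(a_{\kappa^\circ,j}(x))\ge\E\,\hat g(Y_j)\ge\E\,g_j(x,Y_j).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:up}]
Use the smallest permitted $\Delta_k$. There are finitely many caps. By Lemma~\ref{lem:cap} and the minimax theorem, some distribution over caps makes every expected slack nonnegative. Draw such a cap independently for each bidder.

The inequality $\E(A_j-z)^+\le\E(Y_j-z)^+$ now extends from $Z_j$ to all real $z$. Between consecutive points of $Z_j$, the right side is affine and the left side is convex. Above $\max Z_j$ both sides vanish. Below $\min Z_j$, the right side has slope $-1$ and the left side has slope at least $-1$. Letting $z\to-\infty$ gives $\E A_j\le\E Y_j$, so the two means are equal.

Thus $A_j$ is below $Y_j$ in the convex order. By Strassen's theorem~\cite{Str}, they have a coupling with $\E[Y_j\mid A_j]=A_j$. Given the bidder's $A_j$, draw $Y_j$ from this coupling. Then draw a slot from the slot distribution conditioned on that value of $Y_j$. Run the slot rule of item $j$ on the slots drawn for all the bidders.

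These slots are independent across bidders and have exactly the distribution used in (CP). So each bidder's interim quantity is exactly $A_j$, and the seller's expected cost is as in (CP). Charging the payments of the capped ladders gives a BIC, IR tiered mechanism. The first slack gives $D(M')\le D^\circ$, and Lemma~\ref{lem:fees} bounds the rent.
\end{proof}

\subsection{The Algorithm}

We return to the auction setting and use two known results.
\begin{itemize}
\item \emph{Reduced forms}~\cite{Bor,CDW12,AFHHM}. Let the bidders have independent types $\tau_i$ in finite sets. Nonnegative interim probabilities $A_i(\tau_i)$ are realized by a single-item allocation rule if and only if, for all sets of types $S_i$,
\[
\sum_i\E[A_i\mathbf 1\{\tau_i\in S_i\}]\le1-\prod_i(1-\Pr[\tau_i\in S_i]).
\]
Separating over these inequalities, and finding and running such a rule, take time polynomial in the size of the listed type distributions and probabilities.
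\item \emph{Linear Bernoulli factories}~\cite{Hub}. Given $L>1$, $s>0$ and a coin of unknown bias $p$ with $Lp\le1-s$, one can flip a coin of bias exactly $Lp$ using at most $9.5L/s$ flips in expectation.
\end{itemize}

The number $\SW$ is easy to compute, and the case $\SW=0$ is trivial. Scale the values so that $\SW=1$. Then $\sum_j\E v_{ij}\le1$ for each $i$. Set
\[
\eta'=\eta/4,\qquad \Lambda=m(1-\eta')/\eta',\qquad \gamma=1/(8\Lambda),\qquad \zeta=\gamma^2/(4m).
\]

\paragraph{Step 1: Solving (CP).}
Here $D^\circ=1-\sum_{i,j}\E[v_{ij}Y_{ij}]$. We can therefore optimize over $(y,a)$, subject to the reduced-form inequalities on slots. There are polynomially many variables, and the feasible polytope has a separation oracle.

The objective is convex. The maximizer in $\Dev_p(b)$ is an exponential tilt $G_j\propto F_j\exp(-sT_{b,j})$, with $s\in[0,\infty]$. A binary search on $s$ therefore gives values and subgradients to $B$ bits in time $\mathrm{poly}(|I|,B)$. The ellipsoid method~\cite{GLS} finds a feasible solution within $\eta/8$ of the optimal value $\mathrm{val}$. Choose rational $\Delta_k$ that exceed their smallest permitted values by at most $\eta/8$ in total, over all bidders and steps.

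\paragraph{Step 2: Finding the caps.}
For any given cap, all slacks in \eqref{eq:slacks} lie in $[-1,1]$. They can be estimated within $\zeta/4$ by sampling types conditional on each event $v_j=x$. Run multiplicative weights~\cite{AHK} on the estimated slacks, answering each weight vector with the cap of Lemma~\ref{lem:cap}.

After $O(\log(2|I|)/\zeta^2)$ rounds the average regret is at most $\zeta/2$. The uniform distribution on the caps produced then has every expected slack at least $-\zeta$. Do this for each bidder.

\paragraph{Step 3: An approximate allocation rule.}
Fix item $j$ and suppress it. Bidder $i$'s desired allocation $A_i$ is a known function of her \emph{index} $\tau_i$, which consists of her cap, her tier and her value for the item. Indices are independent across bidders, take polynomially many values, and can be sampled. Estimate the law of each $\tau_i$ within total variation distance $\zeta$, by a rational distribution $\hat P_i$ of full support. With polynomially many samples, all estimates in Steps 2 and 3 are accurate with probability at least $1-\eta$.

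We claim that $(1-\gamma)A$ is realizable under $\hat P$. Fix sets $S_i$, and let $t_i=\hat P_i(S_i)$, $t=\sum_it_i$ and $t^*=1-\prod_i(1-t_i)$. Let $S_i'$ be the event that $Y_i$ is in its top $t_i$ quantile, with independent randomization at the threshold $z_i$ in the support of $Y_i$. Then
\[
\hat\E[A_i\mathbf 1_{S_i}]\le t_iz_i+\hat\E(A_i-z_i)^+\le t_iz_i+\E(Y_i-z_i)^++2\zeta=\E[Y_i\mathbf 1_{S'_i}]+2\zeta.
\]
The slot rule allocates the item at most once, so $\sum_i\E[Y_i\mathbf 1_{S_i'}]\le t^*$. Hence $\sum_i\hat\E[A_i\mathbf 1_{S_i}]\le\min\{t,\,t^*+\gamma^2/2\}$.

If $t\le\gamma$, then $t^*\ge1-e^{-t}\ge(1-\gamma)t$. If $t>\gamma$, then $t^*\ge\gamma/2$, so $t^*+\gamma^2/2\le(1+\gamma)t^*$. The claim follows in both cases.

Compute a rule $\mathcal R$ that realizes $(1-\gamma)A$ under $\hat P$. Let $p_i(\tau_i)$ be its interim probabilities under the true laws. For every index,
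\[
|p_i-A_i|\le\gamma+m\zeta\le1/(4\Lambda).
\]

\paragraph{Step 4: Exact incentives.}
With probability $1-\eta'$, allocate the item by $\mathcal R$. Otherwise, choose a bidder $i$ uniformly and give her the item with probability
\[
r=\tfrac12+\Lambda\bigl(A_i(\tau_i)-p_i(\tau_i)\bigr)\in[\tfrac14,\tfrac34].
\]
Every bidder's interim probability is then exactly $(1-\eta')A_i+\eta'/(2m)$.

We do not know $p_i(\tau_i)$, but we can flip a coin of that bias by running $\mathcal R$ against freshly sampled opponents. Mixing this coin with known coins produces the bias
\[
\frac12\Bigl(1-\frac r{2\Lambda}\Bigr)=\frac{p_i}4+\frac12\Bigl(1-\frac1{4\Lambda}-\frac{A_i}2\Bigr).
\]
Double it by a Bernoulli factory with $s=1/(8\Lambda)$. Complement the result, and multiply by $2\Lambda$ with $s=1/4$. This gives bias exactly $r$, using $O(\Lambda^2)$ simulations in expectation.

Charge each bidder $1-\eta'$ times her payment on the capped ladder. These payments are nonnegative. She faces a scaled copy of a truthful IR mechanism together with a fixed free allocation. The auction is therefore exactly BIC and IR. By the first slack and Lemma~\ref{lem:fees}, its revenue is at least
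\[
(1-\eta')\max\{0,\ 1-\mathrm{val}-\eta/4-m\zeta\}\ge1-\mathrm{val}-\eta.
\]
Proposition~\ref{prop:down} bounds $\mathrm{val}$ for every $M$ and $\epsilon$. This proves Theorem~\ref{thm:main}. \qed

\section{Beyond Bayesian Incentives}

\begin{proof}[Proof of Theorem~\ref{thm:dsic}]
Let $n\ge2$. Bidder 1 values each item at $1$ or $2$ with equal probability. Bidder 2 values each item at $0$ with probability $1/n$, and at $2$ otherwise.

Sell bidder 2 every item she values at $2$, at price $2$. Offer bidder 1 all the leftovers, before he learns which they are, for a fee of $3/2-\sqrt{(\ln n)/n}$. This auction is BIC and IR, and can be made ex-post IR as in Section~\ref{sec:prelim}. Bidder 1 values the offer at $\frac1n\sum_jv_{1j}$. By Hoeffding's inequality he declines with probability at most $n^{-2}$, so the deadweight loss is at most $2n^{-2}$. His rent is at most $\sqrt{(\ln n)/n}+1/(2\sqrt n)$, and bidder 2 has none. Hence $\Gap=O(\sqrt{(\log n)/n})$.

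Now take any dominant-strategy, ex-post IR auction. With probability at least $1-1/e$, bidder 2 values some item at $0$. Let $j$ be the first such item, and condition on every value except $v_{1j}$. Let $q$ be the probability that bidder 1 receives item $j$ when $v_{1j}=1$. The deadweight loss at that profile is at least $1-q$. When $v_{1j}=2$, he can report $1$, so his utility is at least $q$. All utilities and losses are nonnegative at every profile. Thus $D+U\ge(1-1/e)/2$.
\end{proof}

\section{Conclusion}

The optimal multi-item auction is hard to compute, but its cost of incentives is captured by a convex program of polynomial size, within a factor depending only on the number of bidders. Up to that factor, the only link needed between the items is a short menu of entry fees.

We do not know whether the factor $O(\log 2m)$ can be made constant. It enters only through Lemma~\ref{lem:base}. With many bidders, it can pay to concentrate allocations on rare types with high total value, which a fee that is almost always paid cannot do. It is also open whether, for a fixed number of bidders, $\Gap$ can be approximated within $1+\epsilon$ in polynomial time.

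\end{document}
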